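\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Loc}{\mathrm{Loc}}
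\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Mt}{\mathrm{Mt}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hloc}{H_{\mathrm{loc}}}
\newcommand{\Ccl}{C_{\mathrm{cl}}}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}

\begin{document}

\title{\bf Local Deformations of Poisson Brackets in Field Theory and Graph Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the deformation cohomology of the Lie algebra of local functionals of fields on $\RR^N$. The cochains are local differential operators of arbitrary finite order in the fields. For every nowhere vanishing Hamiltonian operator we prove that cochains of order greater than one contribute nothing in degrees up to $N$ (Theorem~\ref{main1}). For operators with constant coefficients we compute the cohomology in all degrees, for any finite number of fields, in terms of variational Poisson cohomology and Kontsevich's graph complexes (Theorem~\ref{main2}). It follows that for $N\ge2$ no nowhere vanishing local Poisson bracket has a local quantization: each local deformation of it as a Lie bracket is equivalent to a Poisson bracket (Theorem~\ref{nogo}). For $N=1$, each local deformation of the canonical or the Gardner bracket is equivalent to the commutator given by Wick's theorem (Theorem~\ref{wick}).
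\end{abstract}

\noindent
\begin{tabular}{@{}ll}
{\bf Plan of the paper:} & \ref{s1}.~Introduction\\
& \ref{s2}.~A first toy\\
& \ref{s3}.~A more serious model\\
& \ref{s4}.~Main results\\
& \ref{s5}.~Proofs\\
& \ref{s6}.~Applications
\end{tabular}

\medskip\noindent
{\bf Classification:} 17B56, 53D55, 58A20, 70S05

\noindent
{\bf Keywords:} local functional, Hamiltonian operator, deformation quantization, graph complex

\section{Introduction}\label{s1}

Barnich, Fulp, Lada and Stasheff \cite{BFLS} lifted the Poisson bracket of local functionals to a strong homotopy Lie structure on the horizontal complex. Markl and Shnider \cite{MS} showed that this can be done by local differential operators, and described the operad of all operations on functionals induced by such operators. A local Poisson bracket is a Lie structure in this operad. We ask how it can be deformed there.

In mechanics this question is the origin of deformation quantization. The Poisson bracket of a symplectic manifold has one infinitesimal deformation beyond those of first order, namely Vey's cocycle, which begins the Moyal bracket \cite{Vey,Gutt}. For fields on a line, Wick's theorem gives a similar deformation, used in the theory of quantum integrable hierarchies \cite{Kac,BR}. We show that nothing of this kind exists in two or more space dimensions, for any nowhere vanishing local Poisson bracket. On the line there is at most one such infinitesimal deformation, up to a factor and classical terms.

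Both facts come from a calculation valid in all degrees. For the canonical bracket it says that, apart from a scaling derivation, the cohomology has a basis of products of graph cohomology classes. A connected graph with $v$ vertices and first Betti number $b$ contributes in degree
\[
v+Nb .
\]
Deformations live in degree $2$. For $N=0$ this degree contains the theta graph, which is Vey's cocycle. For $N=1$ it contains the circle with one vertex, which is the Wick cocycle. For $N\ge2$ it contains no graph.

The closest earlier calculations concern variational Poisson cohomology \cite{Get,DSK,CCS}, where the cochains depend only on first variational derivatives. They do not see the Moyal or Wick brackets. The deformation theories of \cite{Tam,BN} concern $N=1$ and ask from the outset for a vertex algebra. For $N=0$, Kontsevich \cite{Kon,CV} expressed the homology of formal Hamiltonians through graphs in the limit of infinitely many degrees of freedom. There the limit cannot be omitted \cite{GKF}. The main step of our proof is that for $N\ge1$ it can, and that the Hamiltonian operator may even be degenerate. The idea that differential operators should obey stable invariant theory goes back to Feigin \cite{Fei}, see also \cite{Sho}.

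We approach this step through two models. Section~\ref{s2} contains a fact about gluing differential operators, with no fields present. Section~\ref{s3} applies it to quadratic functionals. Arbitrary functionals enter in Section~\ref{s4}, which can be read first.

\section{A first toy}\label{s2}

Two differential operators on the line can be glued by the rule $a\ot b\mapsto ab^*$, where $b^*$ is the formal adjoint. Consider the triple tensor
\[
(\pa_1+\pa_2)(y_1-y_3)(1\ot1\ot1),
\]
where the subscript indicates the factor on which $y$ or $\pa=d/dy$ acts from the left. Gluing the factors $1$ and $3$ gives zero, while gluing the factors $1$ and $2$ gives $1\ot1$. With numbers in place of operators the two gluings would agree. We shall show that for operators all gluings are as independent as they can be.

Later the coefficients will be Taylor series depending on a point of a jet space, so we first fix a suitable linear algebra. Let $R$ be a commutative $\RR$-algebra with the discrete topology. A {\em block} is a product $R^A$, with $A$ finite or countable, in the product topology. An example is $R[[y]]$, where $y=(y^1,\dots,y^N)$. Throughout the paper, $N\ge1$.

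Let $\cC$ be the category of direct sums of blocks and their direct summands. Its morphisms are the $R$-linear maps that send each block continuously into a finite sum of blocks. The tensor product is given by $R^A\ot R^B=R^{A\times B}$ and distributes over sums. Coinvariants of finite groups are direct summands, so exterior and symmetric powers exist in $\cC$.

By the {\em homology} of a complex $X$ in $\cC$ we mean that of $\Hom(R^{\mathbb N},X)$. An {\em equivalence} is a chain map inducing an isomorphism on homology. The functor $\Hom(R^{\mathbb N},-)$ commutes with direct sums. All our filtrations split in each degree, so the usual exact and spectral sequences apply.

If $X$ is bounded below and acyclic, then $\Hom(Y,X)$ is acyclic for every $Y$ in $\cC$, and a contraction of $X$ can be built degree by degree. Hence {\em equivalences of bounded below complexes are homotopy equivalences}. They are preserved by tensor products and by additive functors. Likewise, a finite complex with homology only in its initial term is homotopy equivalent to the cycles in that term, and these form a direct summand. We regard simplicial objects as complexes. By the Eilenberg--Zilber theorem, an equivalence of simplicial objects induces equivalences of their tensor and exterior powers.

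Let $\cD=R[[y]][\pa_1,\dots,\pa_N]$, where $\pa_i=\pa/\pa y^i$. This is an algebra in $\cC$, with the formal adjoint $*$ as an involution. For a matrix over an algebra with involution we put $(a^\dagger)_{ij}=a_{ji}^*$. Let $K$ be an $\ell\times\ell$ matrix over $\cD$ with $K^\dagger=-K$, and let $U=\cD^\ell$ be the left module of rows. The {\em gluing map} is
\[
\kappa:U\ot U\to\cD,\qquad \kappa(u\ot u')=uKu'^\dagger .
\]
It is $\cD\ot\cD$-linear for the action $(a\ot b)d=adb^*$ on $\cD$.

\begin{definition}
The matrix $K$ is {\em full} if its entries generate $\cD$ as a two-sided ideal. In this case we fix $t\in U\ot U$ with $\kappa(t)=1$.
\end{definition}

Let $H$ be a finite set. To a pair $e\subset H$ we attach one copy of $\cD$ for each ordering of $e$, identify the two copies by $d\mapsto-d^*$, and call the result $\cD_e$. The gluing $\kappa_e:U^{\ot e}\to\cD_e$ is then independent of the ordering. The {\em matching complex} is
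\[
\Mt^p(H)=\bigoplus_\pi\ \Lambda^p(\RR^\pi)\ot\bigotimes_{e\in\pi}\cD_e\ot U^{\ot(H\setminus\bigcup\pi)},
\]
where $\pi$ runs over the sets of $p$ disjoint pairs in $H$. Its differential is $\sum_e e\wedge\kappa_e$, summed over the pairs disjoint from those of $\pi$. It is a complex of $\cD^{\ot H}$-modules, and the permutations of $H$ act on it. Analogous complexes for a finite-dimensional symplectic space are studied in \cite{Sam}. They are exact only in a range.

\begin{proposition}\label{match}
If $K$ is full, then for every $H$ the complex $\Mt(H)$ has no homology in degrees $p>0$.
\end{proposition}

\begin{proof}
We use induction on $|H|$, the case $|H|\le1$ being trivial. For a smaller set $H'$, let $Z(H')\subset U^{\ot H'}$ be the common kernel of all gluings. It is a direct summand, equivalent to $\Mt(H')$.

Fix $h\in H$. The terms in which $h$ is matched form a subcomplex, a sum of shifted complexes $\cD\ot\Mt(H\setminus\{h,h'\})$. The quotient is $U\ot\Mt(H\setminus h)$. So it suffices to find a right inverse of
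\begin{equation}\label{twoterm}
(\kappa_{hh'})_{h'}:\ U\ot Z(H\setminus h)\longrightarrow\bigoplus_{h'\ne h}\cD\ot Z(H\setminus\{h,h'\}).
\end{equation}
Fix $h'$ and put $H'=H\setminus\{h,h'\}$. Write $y_g$ and $\pa_g$ for $y^1$ and $\pa/\pa y^1$ acting on the factor $g$, and set
\[
\theta=\prod_{g\in H'}(y_h-y_g)(y_{h'}-y_g),\qquad \nabla=\pa_h+\pa_{h'} .
\]
For $z\in Z(H')$ and $n\ge0$ define
\[
s_n(z)=\frac1{k!}\,\nabla^k\theta^n(t\ot z),\qquad k=2n|H'|,
\]
with $t$ placed in the factors $h,h'$. All gluings commute with $\nabla$ and $\theta$, and we examine them in turn.

The element $1\ot z\in\cD\ot Z(H')$ is killed by $\nabla$, and $(\operatorname{ad}\nabla)^k\theta^n=k!$. Hence $\kappa_{hh'}s_n(z)=1\ot z$. The gluings inside $H'$ kill $s_n(z)$, because they kill $z$. Finally, after $h$ is glued to $g\in H'$, the factor $y_h-y_g$ of $\theta$ acts on the new copy of $\cD$ as the commutator with $y^1$, which lowers the order. So $\kappa_{hg}s_n(z)=0$ for large $n$, and likewise $\kappa_{h'g}s_n(z)=0$.

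The required size of $n$ depends only on the order of $z$. Compose with a projection $U^{\ot H'}\to Z(H')$, choose $n$ separately on each block of $U^{\ot H'}$, and restrict to $Z(H')$. We obtain a morphism $s:Z(H')\to U^{\ot H}$ such that $\kappa_{hh'}s(z)=1\ot z$ and all other gluings kill $s(z)$. The map $d\ot z\mapsto d\cdot s(z)$, with $d$ acting on the factor $h$, is a right inverse of (\ref{twoterm}) on the summand $h'$.
\end{proof}

\section{A more serious model}\label{s3}

The quadratic functionals for the bracket given by $K$ form the Lie algebra
\[
\fk_K=\{a\in\mathrm{Mat}_\ell(\cD);\ a^\dagger=a\},\qquad[a,b]=aKb-bKa .
\]
It acts on $U$ by $a\cdot u=-uKa$, and this action commutes with that of $\cD$. We write $\CE$ for the Chevalley--Eilenberg chain complex formed in $\cC$. The aim of this section is to show that adding fields does not change the homology.

\begin{proposition}\label{stab}
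Let $K$ be full and let $K'=K\oplus K''$, where $K''$ is any skew-adjoint matrix. Let $U'$ be the module of rows for $K'$. For every $m\ge0$ and every right $\cD^{\ot m}$-module $X$ in $\cC$, the inclusion
\[
\CE(\fk_K;X\ot_{\cD^{\ot m}}U^{\ot m})\longrightarrow\CE(\fk_{K'};X\ot_{\cD^{\ot m}}U'^{\ot m})
\]
is an equivalence.
\end{proposition}

We shall replace the entries of our matrices by elements of a free resolution. By a {\em $\cD$-algebra} we mean a $*$-stable ideal $Q$ in an algebra with involution $Q^+=\cD\oplus Q$ in $\cC$, which contains $\cD$ as a unital $*$-subalgebra. Morphisms preserve the ideal and the involution, and fix $\cD$. One example is $Q=\cD$, with $Q^+\cong\cD\times\cD$. The free $\cD$-algebra on an object $W$ with involution is
\[
F(W)=\bigoplus_{j\ge1}\cD\ot(W\ot\cD)^{\ot j}.
\]
We call $j$ the {\em length}.

Define $\fk_K(Q)$ in the same way as $\fk_K$, but with entries in $Q$. For $Q=F(W)$, the cokernel of the commutator map $Q^+\ot Q\to Q$ is the object of cyclic words $\bigoplus_{j\ge1}((W\ot\cD)^{\ot j})_{\ZZ/j}$. Let $Q_\natural$ be the $(-1)$-eigenspace of the involution on it. The map
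\[
\tau:\fk_K(Q)\to Q_\natural,\qquad\tau(a)=\operatorname{tr}(aK),
\]
vanishes on brackets. It is split surjective in each length, because $\kappa$ has the right inverse $d\mapsto(d\ot1)t$. Let $\fs(Q)$ be its kernel. These constructions are natural for all morphisms between free $\cD$-algebras.

\begin{lemma}\label{line}
If $Q=F(W)$, the part of $\CE(\fs(Q))$ of total length $J$ has no homology in degrees less than $J$.
\end{lemma}

\begin{proof}
Consider $\Psi=\Lambda\fk_K(Q)\ot\Sym(Q_\natural)$, with $Q_\natural$ in degree zero. Its differential is the Chevalley--Eilenberg differential minus the derivation extending $\tau$. Filter $\Psi$ by the number of factors, which is bounded in each length. The associated graded complex is $\Lambda\fs(Q)$ tensored with the Koszul complex of the identity of $Q_\natural$. Hence the inclusion $\CE(\fs(Q))\to\Psi$ is an equivalence.

Take $J$ vertices with two half-edges each, and let $H$ be the set of all $2J$ half-edges. We claim that the length $J$ part of $\Psi$ is
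\begin{equation}\label{paths}
\bigl(W^{\ot J}\ot\Mt(H)\bigr)_{(\ZZ/2)\wr\Sigma_J},
\end{equation}
with $\Mt^p$ in degree $J-p$. Here the vertices are odd, and exchanging the two half-edges of a vertex acts on its copy of $W$ by $*$.

Indeed, a matching joins the vertices into paths and cycles. A path with $j$ vertices carries a matrix
\[
a=u^\dagger w_1d_1w_2\cdots d_{j-1}w_ju'
\]
over $Q$, where $u,u'\in U$. It is a word in $2j-1$ odd symbols, the vertices and the edges, so it is odd. Reversing the path gives a sign $(-1)^{j-1}$ from the order of these symbols, and another $(-1)^{j-1}$ from the rule $d\mapsto-d^*$. Thus $a$ is identified with $a^\dagger$, and $a\mapsto a+a^\dagger$ identifies the paths with $\fk_K(Q)$. A cycle has one more edge. It is even, and it carries a cyclic word $q$ which is identified with $-q^*$. So $q\mapsto q-q^*$ identifies the cycles with $Q_\natural$.

The four gluings between paths $a$ and $b$ add up to $(a+a^\dagger)K(b+b^\dagger)$, which represents $[a+a^\dagger,b+b^\dagger]$. Gluing the two ends of one path gives $\tau$. In both cases, moving the new edge to its place behind the first path gives a minus sign. This proves the claim.

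The complex (\ref{paths}) is a direct summand of $W^{\ot J}\ot\Mt(H)$, so the lemma follows from Proposition~\ref{match}.
\end{proof}

Let $Q_\bullet\to\cD$ be the standard simplicial resolution, with $Q_0=F(\cD)$ and $Q_{n+1}=F(Q_n)$. As an augmented simplicial object with involution it has an extra degeneracy. So $Q_\bullet\to\cD$ and $\CE(\fk_K(Q_\bullet))\to\CE(\fk_K)$ are equivalences. Here and below we pass to total complexes.

\begin{lemma}\label{acyc}
The augmentation $\CE(\fs(Q_\bullet))\to R$ is an equivalence.
\end{lemma}

\begin{proof}
We first show that $M_\bullet=Q_\bullet/Q_\bullet^2$ is acyclic. Consider the two-sided bar complex $\mathrm{Bar}(Q,Q^+,Q)$, with its multiplication map to $Q^2$. This map is an equivalence for $Q=F(W)$, because $Q=Q^+\ot W\ot\cD$ is a free left $Q^+$-module. It is also an equivalence for $Q=\cD$, which is a direct factor of $Q^+$ and satisfies $Q^2=Q$. The terms of the bar complex are tensor products of copies of $Q$ and $Q^+$, so the bar complexes of $Q_\bullet$ and of $\cD$ are equivalent. Hence $Q_\bullet^2\to\cD$ is an equivalence. So is $Q_\bullet\to\cD$, and therefore $M_\bullet$ is acyclic.

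Each $M_n$ is a free bimodule $\cD\ot W_n\ot\cD$. Thus $M_\bullet$ is contractible as a complex of bimodules. By the Dold--Kan correspondence, its identity is simplicially homotopic to zero. This property is preserved by every functor of free bimodules which takes $0$ to $0$.

The simplicial operators preserve the decreasing filtration by length. The associated graded objects of $Q_\bullet$ and of its cyclic words are such functors of $M_\bullet$, namely tensor powers over $\cD$ and cyclic tensor powers. They are therefore acyclic. The same follows for $\operatorname{gr}\fk_K(Q_\bullet)$ and $\operatorname{gr}Q_{\bullet\natural}$, then for $\operatorname{gr}\fs(Q_\bullet)$, and then for its positive exterior powers.

Let $\Phi^J$ be the part of $\CE(\fs(Q_\bullet))$ of length at least $J$. We have shown that $\Phi^J/\Phi^{J+1}$ is acyclic for $J\ge1$. So $\Phi^J\to\Phi^1$ is an equivalence for every $J\ge1$. On the other hand, Lemma~\ref{line}, applied in each simplicial degree, shows that $\Phi^J$ has no homology below degree $J$. Hence $\Phi^1$ is acyclic.
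\end{proof}

\begin{proof}[Proof of Proposition~\ref{stab}]
We begin with trivial coefficients. The map $\tau$ induces a chain map
\begin{equation}\label{trace}
\CE(\fk_K(Q_\bullet))\longrightarrow\Lambda(Q_{\bullet\natural}).
\end{equation}
Filter its source by the number $p$ of factors outside $\fs$. The quotients are $\Lambda^p(Q_{\bullet\natural})\ot\CE(\fs(Q_\bullet))$, so (\ref{trace}) is an equivalence by Lemma~\ref{acyc} and the Eilenberg--Zilber theorem. The matrix $K'$ is also full. The target of (\ref{trace}) is the same for $K$ and $K'$, and the two maps are compatible. Hence $\CE(\fk_K)\to\CE(\fk_{K'})$ is an equivalence.

Next take coefficients $U^{\ot m}$ and use induction on $m$. Add $m$ zero rows and columns to both $K$ and $K'$. The Lie algebra $\fk_{K\oplus0}$ is graded by $\ZZ^m$, with basis $e_1,\dots,e_m$. Its part of degree $0$ is $\fk_K$, its part of degree $e_h$ is $U$, and its part of degree $e_h+e_{h'}$, $h\ne h'$, is a central copy of $\cD$. By the first step, $\CE(\fk_{K\oplus0})\to\CE(\fk_{K'\oplus0})$ is an equivalence in degree $(1,\dots,1)$. Filter this part by the number $p$ of central factors. The quotients are sums of shifted copies of $\CE(\fk_K;U^{\ot(m-2p)})\ot\cD^{\ot p}$. The map is an equivalence on those with $p>0$ by induction, hence also on the one with $p=0$.

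Finally, resolve $X\ot_{\cD^{\ot m}}U^{\ot m}$ by the bar complex with terms $X\ot(\cD^{\ot m})^{\ot k}\ot U^{\ot m}$. The Lie algebra acts only on the last factor, so the previous step applies to each term.
\end{proof}

\section{Main results}\label{s4}

We consider $\ell\ge1$ fields $u^1,\dots,u^\ell$ on $\RR^N$. The infinite jet space has coordinates $x^i$ and $u^a_J$. Let $\cU$ be the preimage in it of a connected open subset of a finite jet space. Let $\Loc$ be the algebra of smooth functions on $\cU$ depending on finitely many coordinates. We write $D_i$ for the total derivatives and $E_a=\sum_J(-D)^J\pa/\pa u^a_J$ for the Euler operators. The space of {\em local functionals} is
\[
\cF=\Loc\Big/\sum_iD_i\Loc ,
\]
and $\int f$ is the class of $f$.

A {\em Hamiltonian operator} is a skew-adjoint matrix $K$ with entries $K^{ab}=\sum_Ik^{ab}_ID^I$, where the sums are finite and $k^{ab}_I\in\Loc$, such that
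\begin{equation}\label{bracket}
\Bigl\{\int f,\int g\Bigr\}=\int\sum_{a,b}E_b(g)\,K^{ba}E_a(f)
\end{equation}
is a Lie bracket. The right hand side equals $\int X_fg$, where $X_f$ is the evolutionary vector field with characteristic $KE(f)$. The fields $X_f$ define an action of $\cF$ on $\Loc$, see \cite[Chapter~7]{Olv}.

We call $K$ {\em nowhere vanishing} if its coefficients $k_I^{ab}$ have no common zero in $\cU$. Every nonzero $K$ has this property on a suitable $\cU$. We put no condition on the rank or the order of $K$.

\begin{definition}\label{ldo}
An $n$-linear {\em LDO} is a map $A:\Loc^{\ot n}\to\Loc$ of the form
\[
A(f_1,\dots,f_n)=\sum_{I,\alpha}p_{I,\alpha}\prod_{j=1}^nD^{I_j}\pa^{\alpha_j}f_j,\qquad p_{I,\alpha}\in\Loc,
\]
where the $\pa^{\alpha_j}$ are monomials in the $\pa/\pa u^a_J$. We require that the degrees $|\alpha_j|$ of these monomials be bounded, and that for each $\alpha=(\alpha_1,\dots,\alpha_n)$ only finitely many $p_{I,\alpha}$ be nonzero. A {\em local operation} is a map $\cF^{\ot n}\to\cF$ induced by an LDO.
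\end{definition}

These are the local differential operators of \cite[Definition~4.1]{MS} which have finite order in the fields, as the terms of the Moyal bracket do. The sum may be infinite, as it is for $E_a$. The coefficients $p_{I,\alpha}$ are determined by $A$, and LDOs are closed under composition \cite[Proposition~4.2]{MS}.

Let $C^n$ be the space of skew-symmetric $n$-linear local operations, with $C^0=\cF$. With the Chevalley--Eilenberg differential $\delta$, this is the deformation complex of (\ref{bracket}). We denote its cohomology by $\Hloc^*$.

The {\em multivectors} are the cochains given by total differential operators in $E(f_1),\dots,E(f_n)$. They form a subcomplex, whose cohomology is the {\em variational Poisson cohomology} $H^*_K$. The coboundary of $\mathrm{id}\in C^1$ is the bracket itself. So the multivectors and $\mathrm{id}$ span a subcomplex $\Ccl\subset C$, whose elements we call {\em classical}.

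\begin{theorem}\label{main1}
Let $K$ be a nowhere vanishing Hamiltonian operator. Put $\nu=N+1$ for $N$ odd and $\nu=N+3$ for $N$ even. Then
\[
H^n(C/\Ccl)=0\ \mbox{ for } n<\nu,\qquad\dim H^\nu(C/\Ccl)\le1 .
\]
In particular, $H^n(\Ccl)\to\Hloc^n$ is an isomorphism for $n<\nu$.
\end{theorem}

To describe the higher degrees we recall Kontsevich's graph complexes. Loops and multiple edges are allowed. An {\em orientation} of a graph is an ordering of its vertices together with a direction of each edge. Transposing two vertices or reversing an edge changes its sign.

For $b\ge2$, let $\GC_b$ be spanned by the oriented connected graphs $\Gamma$ with first Betti number $b$ and all vertices at least trivalent, with coefficients in the line $(\det H_1(\Gamma))^{\ot N}$, modulo isomorphisms. It is graded by the number of vertices. The differential is the sum of the contractions of all edges that are not loops. For $N$ even this is the usual commutative graph complex. For $N$ odd it is the version oriented by an ordering of the edges \cite[Proposition~1]{CV}.

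\begin{definition}
Let $\cG^*$ be the free graded commutative algebra on the following generators:
\begin{itemize}
\item[(i)] one generator in each degree $j>2N$ with $j\equiv3\pmod4$;
\item[(ii)] the dual of $H_v(\GC_b)$ in degree $v+N(b+1)$, for all $b\ge2$ and $v\ge1$.
\end{itemize}
\end{definition}

Each $\cG^q$ is finite-dimensional. The generators (ii) have degree at least $3N+1$. For $N$ even they have degree at least $3N+2$, since a graph with a loop is then zero. Therefore
\begin{equation}\label{gap}
\cG^q=0\ \mbox{ for } 0<q<\nu+N,\qquad\dim\cG^{\nu+N}=1 .
\end{equation}

\begin{theorem}\label{main2}
Let $K\ne0$ be skew-adjoint with constant coefficients, and let $\cU$ be the whole jet space. Then, for every number of fields and every $n\ge0$,
\[
\Hloc^n\ \cong\ \cG^{n+N}\ \oplus\bigoplus_{p+q=n}H_K^p\ot\cG^q\ \oplus\ Z^n .
\]
Here $Z^n=0$ for $n\ne1$, and $Z^1$ is spanned by the derivation $\int f\mapsto\int(\sum_au^aE_a(f)-2f)$.
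\end{theorem}

Both theorems are proved in the next section. The {\em canonical bracket} is the one for which $K$ is an invertible skew-symmetric real matrix $\omega$. The {\em Gardner bracket} has $N=\ell=1$ and $K=D$. We consider both on the whole jet space.

\begin{corollary}\label{examples}
For the canonical bracket, $\Hloc^n\cong\cG^{n+N}\oplus Z^n$. For the Gardner bracket, $\Hloc^n\cong\cG^{n+1}\oplus\cG^n\oplus Z^n$.
\end{corollary}

\section{Proofs}\label{s5}

We first remove the integral sign from the values of the cochains. Let $B^n$ be the space of skew-symmetric $n$-linear LDOs that vanish whenever an argument lies in $\sum D_i\Loc$, with $B^0=\Loc$. This is a complex of cochains of $\cF$ with values in $\Loc$. Let $B_1\subset B$ consist of the total differential operators in the $E(f_j)$.

Left composition with $D_i$ commutes with $\delta$. So $\Lambda(dx)\ot B$ is a double complex, with horizontal differential $\sum dx^i\wedge D_i$. We denote its total complex by $\Tot B$, and similarly for $B_1$ and $B/B_1$. The relation between $B$ and $C$ is that between the basic and the reduced complex in \cite{BKV,BDK}. The following lemma uses the symbol calculus of \cite{MS}, and part (i) is essentially \cite[Proposition~6.4]{MS}.

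\begin{lemma}\label{rows}
Let $n\ge1$.
\begin{itemize}
\item[(i)] If an $n$-linear LDO $A$ satisfies $E_a\circ A=0$ for all $a$, then $A=\sum D_i\circ A_i$ for some LDOs $A_i$.
\item[(ii)] The row $\Lambda(dx)\ot B^n$ has cohomology only in degree $N$, and this cohomology embeds in $C^n$. The same holds for $B_1^n$, the image being the multivectors.
\item[(iii)] Let $\bar B^n\subset C^n$ be the image of $B^n$. Then $C^n=\bar B^n$ for $n\ge2$, and $C^1=\bar B^1\oplus\RR\,\mathrm{id}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=\RR[v^a_J]$ be the polynomial ring in a second set of jet variables, with the derivations $T_i:v^a_J\mapsto v^a_{iJ}$. Let $L_n=\Loc[\xi^i_j]$, where $1\le i\le N$ and $1\le j\le n$. The assignment $v^\alpha\mapsto\alpha!\sum_Ip_{I,\alpha}\xi^I$ identifies LDOs with the linear maps $\sigma:P^{\ot n}\to L_n$ that vanish in high polynomial degree. All maps below are understood to have this vanishing property.

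Left composition with $D_i$ is the operator $D_i+\sum_j\xi^i_j$ on $L_n$. Right composition with $D_i$ in the $j$-th argument is $\sigma\mapsto\xi^i_j\sigma+\sigma T_i^{(j)}$. Filter the horizontal complex $\Lambda(dx)\ot L_n$ by the degree in $\xi_1$. Its associated graded is a Koszul complex. So it has cohomology only in degree $N$, equal to
\[
\bar L_n\cong\Loc[\xi_2,\dots,\xi_n].
\]

To prove (i), we may therefore assume that $A$ applies no total derivative to $f_1$, and we must show that $A=0$. Fix $f_2,\dots,f_n$ and write $A(f_1)=\sum c_\alpha\pa^\alpha f_1$. For $g=A(f_1)$ we have $E_a(\varphi g)=0$ for all functions $\varphi(x)$. As an operator in $\varphi$, the left side is the adjoint of $\sum_J(\pa g/\pa u^a_J)D^J$. Hence $(\pa/\pa u^1)\circ\sum c_\alpha\pa^\alpha=0$. The terms of highest order show that the $c_\alpha$ with maximal $|\alpha|$ vanish. So all of them do.

Let $\xi^i_j$ act on $P^{\ot n}$ as $-T_i^{(j)}$. The LDOs that vanish on total derivatives form $\Hom_{\RR[\xi]}(P^{\ot n},L_n)$. By (i), the local operations form $\Hom_{\RR[\xi]}(P^{\ot n},\bar L_n)$.

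Write $P=\RR\oplus P_+$. The part of $P$ of degree $m\ge1$ consists of the $\Sigma_m$-invariants of $(\RR^\ell)^{\ot m}\ot\RR[p_1,\dots,p_m]$, where the $p_h$ are vector variables and $T=p_1+\dots+p_m$. The polynomial ring is equivariantly the tensor product of $\RR[T]$ with the polynomials in the differences $p_h-p_{h'}$. Hence
\begin{equation}\label{free}
P_+\cong\RR[T]\ot P'
\end{equation}
is a free module. The space $P'$ is graded by the degree and by the number of derivatives.

Thus $\Hom_{\RR[\xi]}(P_+^{\ot n},-)$ is exact. Each other summand of $P^{\ot n}$ is killed by $\xi_j^1,\dots,\xi^N_j$ for some $j$. The $\xi^i_j$ act injectively on $L_n$, and also on $\bar L_n$ if $n\ge2$, so these summands contribute nothing there. On $\bar L_1=\Loc$ the $\xi^i$ act as $-D_i$. Their common kernel is $\RR$, which corresponds to $\RR\,\mathrm{id}$. Taking skew-symmetric parts gives (ii) and (iii). For $B_1$, replace $P_+$ by its part of degree one.
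\end{proof}

It follows that
\begin{equation}\label{shift}
H^n(C/\Ccl)\cong H^{n+N}(\Tot(B/B_1)).
\end{equation}

Next we expand the arguments of a cochain in Taylor series, as in Gelfand--Fuks theory. We use the category $\cC$ with $R=\Loc$. Let $\cA=\bigoplus_\alpha R[[y]]v^\alpha$, with the $R$-linear total derivatives $\tilde D_i=\pa/\pa y^i+T_i$. By (\ref{free}),
\[
\fh=\cA\Big/\sum\tilde D_i\cA\cong R[[y]]\ot P'
\]
is an object of $\cC$. It is the sum of its parts $\fh_m$ of degree $m\ge1$ in $v$. We give $\fh_m$ the {\em weight} $m-2$ and put $\fg=\bigoplus_{m\ge2}\fh_m$. For $h\in\fh$ we write $h=h^1+h^+$, with $h^1\in\fh_1$ and $h^+\in\fg$.

The Taylor series of $f\in\Loc$ is
\[
jf=\sum_{I,\alpha}(D^I\pa^\alpha f)\,\frac{y^Iv^\alpha}{I!\,\alpha!}.
\]
Its part of each degree in $v$ lies in $\cA$. The map $j$ is multiplicative, and it carries $D_i$ to $\tilde D_i$ and $\pa/\pa u^a_J$ to $\pa/\pa v^a_J$. Definition~\ref{ldo} says exactly that an LDO has the form $\beta(jf_1,\dots,jf_n)$, for a unique morphism $\beta:\cA^{\ot n}\to R$ vanishing in high degree. So $B^n$ is the space of morphisms $\Lambda^n\fh\to R$ supported in finitely many weights, and $B_1^n=\Hom(\Lambda^n\fh_1,R)$.

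For a derivation $X$ of $R$, let $X\beta$ be obtained by applying $X$ to the values of $\beta$ on monomials. Applying $D_i$ to the coefficients of $jf$ has the same effect as $\pa/\pa y^i$. So left composition with $D_i$ becomes
\begin{equation}\label{conn}
\beta\longmapsto D_i\beta+\beta\circ\frac{\pa}{\pa y^i},
\end{equation}
where $\pa/\pa y^i$ acts on $\Lambda\fh$ as a derivation.

Apply $j$ to the coefficients of $K$, replace $D_i$ by $\tilde D_i$, and let $K^{(r)}$ be the part of degree $r$ in $v$. Let $\{-,-\}_r$ be the operation on $\fh$ defined by (\ref{bracket}) with $K^{(r)}$. For $h\in\fh$ define a derivation of $R$ by
\[
X_h=\sum_{a,J}\pa_y^J\bigl(K^{(0)}E(h^1)\bigr)^a\Big|_{y=0}\ \frac{\pa}{\pa u^a_J}.
\]
It depends only on $h^1$, and $X_{jf}=X_f$.

\begin{lemma}\label{diff}
The differential of $B$ is
\begin{align*}
(\delta\beta)(h_0,\dots,h_n)={}&\sum_i(-1)^i(X_{h_i}\beta)(\dots,\widehat{h_i},\dots)\\
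&+\sum_{i<k}(-1)^{i+k}\beta\Bigl(\{h_i^+,h_k^+\}_0+\sum_{r\ge1}\{h_i,h_k\}_r,\dots,\widehat{h_i},\dots,\widehat{h_k},\dots\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
Both sides are morphisms in $\cC$, so it suffices to take $h_i=jf_i$. The Taylor series of the bracket of $f_i$ and $f_k$ is $\sum_{r\ge0}\{h_i,h_k\}_r$.

By the Leibniz rule, $X_{f_i}$ acts on $\beta(\dots,h_k,\dots)$ through $\beta$ and through the coefficients of each $h_k$. The field $X_{f_i}$ commutes with the total derivatives. Its action on the coefficients of $h_k$ therefore agrees with that of the evolutionary field in the variables $v$ with characteristic
\[
j(KE(f_i))|_{v=0}=K^{(0)}E(h_i^1).
\]
In $\fh$ this gives $\{h_i^1,h_k\}_0$. These contributions replace $\{h_i,h_k\}_0$ in the second sum by
\[
\{h_i,h_k\}_0-\{h_i^1,h_k\}_0-\{h_i,h_k^1\}_0=\{h_i^+,h_k^+\}_0-\{h_i^1,h_k^1\}_0 .
\]
The last term does not depend on $v$, so it is zero in $\fh$.
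\end{proof}

The leading part of $\delta$ is thus the differential of the Lie algebra $(\fg,\{-,-\}_0)$. Such a Lie algebra is defined for any $R$ and any skew-adjoint matrix $K$ over $\cD$. We denote it by $\fg_K$. Let $\cG_*$ be the graded dual of $\cG^*$, where the generators (i) have weight $0$ and the generators (ii) have weight $2b-2$.

\begin{theorem}\label{graphs}
For every $R$ and every full $K$, the complex $\CE(\fg_K)$ is homotopy equivalent in $\cC$, weight by weight, to $R\ot\cG_*$ with zero differential.
\end{theorem}

\begin{proof}
{\em Reduction to the canonical bracket.} For $m\ge2$, let $\cO_R(m)$ be the space of multilinear expressions
\[
\int\sum_I c_I(y)\,\pa^{I_1}\varphi_1\cdots\pa^{I_m}\varphi_m,\qquad c_I\in R[[y]],
\]
modulo integration by parts. It is a right $\cD^{\ot m}$-module in $\cC$. Substituting $\sum_au_a(v^a)$, with $u\in U$, for each $\varphi_h$ gives
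\[
\fh_m\cong(\cO_R(m)\ot_{\cD^{\ot m}}U^{\ot m})_{\Sigma_m}.
\]
The map $a\mapsto-\frac12\int v\cdot av$ is an isomorphism of Lie algebras $\fk_K\to\fh_2$. Under it, $\fk_K$ acts on $\fh_m$ through its action on $U$.

Filter $\CE(\fg_K)$ by the number $q$ of factors in $\fn=\bigoplus_{m\ge3}\fh_m$. The quotients $\CE(\fk_K;\Lambda^q\fn)$ are sums of natural direct summands of the complexes in Proposition~\ref{stab}. So $\CE(\fg_K)\to\CE(\fg_{K\oplus K''})$ is an equivalence for every $K''$. For the standard symplectic matrix $\omega$ of any size $2r$ we obtain equivalences
\begin{equation}\label{zigzag}
\CE(\fg_K)\longrightarrow\CE(\fg_{K\oplus\omega})\longleftarrow\CE(\fg_\omega).
\end{equation}

{\em Reduction to polynomials.} Let $\fg(r)$ be the real Lie algebra defined like $\fg_\omega$, with $\RR[y]$ in place of $R[[y]]$. It contains the quadratic element $\omega^{-1}(\sum y^i\pa_i+N/2)$. Let $w\in P'$ have degree $m$ and contain $s$ derivatives. The quadratic element acts on $y^Iw$ with eigenvalue
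\[
|I|+N-s-mN/2 .
\]
On both $R\ot\CE(\fg(r))$ and $\CE(\fg_\omega)$, the projection onto the zero eigenspace and the inverse of this action on the complement are morphisms of $\cC$. Cartan's homotopy formula therefore contracts the complements. The two zero eigenspaces coincide, because each block contains only finitely many monomials of eigenvalue zero.

Thus $R\ot\CE(\fg(r))\to\CE(\fg_\omega)$ is an equivalence. By the first step with $R=\RR$, the inclusions $\fg(r)\subset\fg(r+1)$ induce isomorphisms on homology. We may therefore let $r$ tend to infinity.

{\em The stable homology.} Let $\cO(m)$ be the polynomial version of $\cO_R(m)$. These spaces form the cyclic operad of polydifferential operators. The composite of $\int\varphi_h\,\alpha$ and $\int\varphi_{h'}\,\alpha'$ along $h,h'$ is $\int\alpha\alpha'$. The algebra $\cO(2)$ is the Weyl algebra $\cW=\RR[y][\pa]$, with involution $*$. We have
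\[
\fg(r)=\bigoplus_{m\ge2}\bigl(\cO(m)\ot(\RR^{2r})^{\ot m}\bigr)_{\Sigma_m},
\]
and the bracket is the sum of all composites, weighted by $\omega$.

Kontsevich's theorem for cyclic operads \cite{Kon}, \cite[Section~2]{CV} identifies $\varinjlim H_*(\fg(r))$ with the homology of the following complex. It is spanned by oriented graphs whose vertices are at least bivalent and are decorated by $\cO$. The degree is the number of vertices. The differential contracts the edges that are not loops and composes the decorations. This complex is the free graded commutative algebra on its connected part, which splits according to the first Betti number $b$. It remains to compute the homology of these pieces.

{\em The case $b=1$.} The graphs are polygons. Those with $n+1$ vertices give the $(-1)$-eigenspace, in Connes' complex $C^\lambda_n(\cW)$, of the reflection
\[
\rho(a_0,\dots,a_n)=(-1)^{n(n+1)/2}(a_0^*,a_n^*,\dots,a_1^*),
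\]
as in \cite{LP}. The Hochschild homology of $\cW$ is one-dimensional and lies in degree $2N$. It is generated by the normalized cycle obtained from $1\ot y^1\ot\pa_1\ot\dots\ot y^N\ot\pa_N$ by antisymmetrizing the last $2N$ factors, see \cite{FFS}. On this cycle $\rho=(-1)^N$.

By Connes' exact sequence, the cyclic homology of $\cW$ is $\RR$ in the degrees $2i$ with $i\ge N$, and zero otherwise. The periodicity map reverses the sign of $\rho$ \cite[Section~5.2]{Lod}, so $\rho=(-1)^i$ in degree $2i$. The polygons therefore give one class in each degree $2i+1$ with $i\ge N$ odd. These are the generators (i).

{\em The case $b\ge2$.} Erasing the bivalent vertices of a graph leaves a graph $\Gamma$ with all vertices at least trivalent. Filter by the number of vertices of $\Gamma$. The leading differential contracts the edges that meet a bivalent vertex. Along each edge of $\Gamma$ it is the differential of the two-sided bar resolution of $\cW$.

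Let $H$ be the set of half-edges of $\Gamma$, and let $H_w$ be the set of those at a vertex $w$. The first page of the spectral sequence is spanned by the oriented graphs $\Gamma$, modulo isomorphisms, with coefficients in
\[
\mathrm{Tor}_*^{\cW^{\ot H}}(X_\Gamma,Y_\Gamma),\qquad X_\Gamma=\bigotimes_w\cO(H_w),\qquad Y_\Gamma=\bigotimes_{\mathrm{edges}}\cW .
\]

The elements $y^i_h$ and $\pa_{h,i}$ span a symplectic space, with the commutator as its form. Consider two Lagrangian subspaces. The first is $\fa=\bigoplus_e\fa_e$, where $\fa_e$, for an edge $e=\{h,h'\}$, is spanned by the $y^i_h-y^i_{h'}$ and $\pa_{h,i}+\pa_{h',i}$. The second, $\fb$, is spanned by the $y^i_h-y^i_{h'}$ with $h,h'$ at the same vertex and by the sums $\sum_{h\in H_w}\pa_{h,i}$. Then
\[
Y_\Gamma=\cW^{\ot H}/\cW^{\ot H}\fa,\qquad X_\Gamma=\cW^{\ot H}/\fb\,\cW^{\ot H}.
\]
The generator $1_\Gamma$ of $X_\Gamma$ is the tensor product of the expressions $\int\prod_{h\in H_w}\varphi_h$. The Tor groups are computed by the Koszul complex $X_\Gamma\ot\Lambda\fa$.

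Write $\fa=(\fa\cap\fb)\oplus\fa'$, and extend $\fa'$ to a Lagrangian complement $\fa'\oplus\fc$ of $\fb$. Then $X_\Gamma=\Sym(\fa')\ot\Sym(\fc)$. Here $\fa'$ acts by multiplication, and $\fa\cap\fb$ acts as the space of all constant derivations of $\Sym(\fc)$. By the exactness of the Koszul complex and the polynomial Poincar\'e lemma, the homology is the line $1_\Gamma\ot\det(\fa\cap\fb)$, in degree $\dim(\fa\cap\fb)$.

An element $\sum_hc_hy^i_h$ lies in $\fa\cap\fb$ exactly when $c$ is a $1$-cycle of $\Gamma$. An element $\sum_hc_h\pa_{h,i}$ lies there exactly when $c$ is constant. So
\[
\fa\cap\fb\cong(H_1(\Gamma)\oplus\RR)^{\oplus N},
\]
and our line is $(\det H_1(\Gamma))^{\ot N}$ in degree $N(b+1)$. This identification respects isomorphisms of graphs.

The next differential contracts an edge $e$ of $\Gamma$ which is not a loop. It is induced by the augmentation of the resolution belonging to $e$, followed by composition in $\cO$. On Koszul complexes it is the composition map $X_\Gamma\to X_{\Gamma/e}$ tensored with $\Lambda\fa\to\Lambda(\fa/\fa_e)$. It sends $1_\Gamma$ to $1_{\Gamma/e}$, and on $\fa\cap\fb$ it is given by the canonical isomorphism $H_1(\Gamma)\to H_1(\Gamma/e)$.

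The first page is therefore $\GC_b$, shifted by $N(b+1)$. It occupies a single row, so there are no further differentials. We obtain the generators (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We first check that $K^{(0)}$ is full. A two-sided ideal of $\cD$ is stable under commutators with the $y^i$, so it contains all coefficients of its elements. The sum of the squares of the coefficients of $K^{(0)}$ has constant term $\sum(k_I^{ab})^2$. This is invertible in $\Loc$, so the sum is invertible in $R[[y]]$.

Filter $B/B_1$ increasingly by weight. The filtration is exhaustive, and in degree $n$ it is bounded below by $-n$, so the spectral sequence converges. In Lemma~\ref{diff}, the terms with $X_h$ lower the weight of a cochain by $1$, and those with $\{-,-\}_r$ lower it by $r$. The associated graded complex is thus the sum over all weights of
\[
\Hom\bigl(\Lambda\fh_1\ot\CE_{>0}(\fg_{K^{(0)}}),R\bigr),
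\]
with no differential on $\Lambda\fh_1$. By Theorem~\ref{graphs}, its cohomology is $B_1\ot\cG^{>0}$.

By (\ref{gap}), $H^q(B/B_1)=0$ for $q<\nu+N$, and $H^{\nu+N}(B/B_1)$ embeds in $\Loc\ot\cG^{\nu+N}\cong\Loc$. Together with (\ref{shift}), this gives the vanishing statement. It also identifies $H^\nu(C/\Ccl)$ with the common kernel of the operators (\ref{conn}) on $H^{\nu+N}(B/B_1)$.

These operators preserve the weight. They act on the cochains of all three Lie algebras in (\ref{zigzag}), taken for $K^{(0)}$, because $D_i$ and $\pa/\pa y^i$ agree on the coefficients of $K^{(0)}$ and of $\omega$. They commute with the restriction maps. On $\fg_\omega$ the derivation $\pa/\pa y^i=-T_i$ is inner, given by $\tau_i=\omega^{-1}\pa_i\in\fk_\omega$. So it acts trivially on cohomology. Hence (\ref{conn}) acts on $\Loc\ot\cG^{\nu+N}$ as $D_i\ot1$, and the common kernel of these operators is one-dimensional.
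\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The generator of $Z^1$ is a derivation because $K$ does not depend on the fields. By Lemma~\ref{rows}(iii), $C=\bar B\oplus Z$ as complexes, where $\bar B^0=\cF$.

The row $\Lambda(dx)\ot\Loc$ has cohomology $\RR$ in degree $0$, $\cF$ in degree $N$, and zero otherwise \cite{And}. The constants are cocycles of the total complex. With Lemma~\ref{rows}(ii) this gives $H^n(\bar B)\cong H^{n+N}(\Tot B)$ for $n\ge0$, and
\begin{equation}\label{totB1}
H^0(\Tot B_1)=\RR,\qquad H^p(\Tot B_1)\cong H_K^{p-N}\ \mbox{ for } p>0 .
\end{equation}
It remains to show that $H^*(\Tot B)\cong H^*(\Tot B_1)\ot\cG^*$.

Take the Lie algebras in (\ref{zigzag}) over $R=\RR$. For $K'$ equal to $K$, $K\oplus\omega$ or $\omega$, let $\cT(K')$ be the complex of linear maps
\[
\CE(\fg_{K'})\longrightarrow\Tot B_1
\]
that are continuous on each block and supported in finitely many weights. The target is discrete and is always formed with $K$. The differential is the sum of those of the source and the target and of the term $\sum dx^i\wedge\pa/\pa y^i$.

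Here $K^{(0)}=K$ and $K^{(r)}=0$ for $r\ge1$. So Lemma~\ref{diff} and (\ref{conn}) say that $\Tot B=\cT(K)$. Filtering by the degree in the target and using (\ref{zigzag}), we see that the three complexes $\cT(K')$ have the same cohomology.

In $\cT(\omega)$ the last term of the differential is the action of $\sum dx^i\,\tau_i$, and the $\tau_i$ commute. Let $\iota(\tau_i)$ denote the insertion of $\tau_i$ into a cochain. By Cartan's formula, conjugation by $\exp(\pm\sum dx^i\,\iota(\tau_i))$ removes this term. Theorem~\ref{graphs} now gives a homotopy equivalence of $\cT(\omega)$ with $\Tot B_1\ot\cG^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
For the canonical bracket, $B_1$ is the vertical de~Rham complex. So $\Tot B_1$ is the de~Rham complex of the jet space, and $H_K^*=0$ by (\ref{totB1}).

For the Gardner bracket, $B_1=\Loc\ot\Lambda(\theta_0,\theta_1,\dots)$, where $\theta_k(f)=D^kE(f)$, and $\delta=\sum\theta_{k+1}\pa/\pa u_k$. Its cohomology is $C^\infty(\RR)\ot\Lambda(\theta_0)$, on which $D$ acts as $d/dx$. So $\Tot B_1$ has cohomology $\RR$ in degrees $0$ and $1$ only, and $H_K^*$ is $\RR$ in degree $0$.
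\end{proof}

\section{Applications}\label{s6}

A {\em local deformation} of (\ref{bracket}) is a Lie bracket on $\cF[[t]]$ of the form
\[
\{-,-\}+tc_1+t^2c_2+\cdots,\qquad c_k\in C^2 .
\]
Two local deformations are {\em equivalent} if one is carried to the other by a map $\mathrm{id}+tS_1+t^2S_2+\cdots$ with $S_k\in C^1$. A local quantization, in the sense in which the Moyal bracket quantizes mechanics, would be a local deformation that is not equivalent to a Poisson bracket.

\begin{theorem}\label{nogo}
Let $N\ge2$ and let $K$ be a nowhere vanishing Hamiltonian operator. Every local deformation of its bracket is equivalent to the bracket of a formal Hamiltonian operator $K+tK_1+t^2K_2+\cdots$. For the canonical bracket, every local deformation is equivalent to the undeformed bracket.
\end{theorem}

\begin{proof}
Suppose that $c_1,\dots,c_{k-1}$ are bivectors. The Jacobiator of any bivector is a trivector, because the second variations cancel \cite[Section~7.1]{Olv}. So the coefficient of $t^k$ in the Jacobi identity shows that $\delta c_k$ is a trivector. Thus $c_k$ is a cocycle of $C/\Ccl$.

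Since $\nu>2$, Theorem~\ref{main1} gives $S\in C^1$ such that $c_k-\delta S$ is a bivector. Transporting the deformation by $\mathrm{id}+t^kS$ replaces $c_k$ by this bivector and does not change the earlier terms. The product of these transformations converges $t$-adically. By integration by parts, each bivector has the form (\ref{bracket}) with a skew-adjoint operator $K_k$.

For the canonical bracket, Corollary~\ref{examples} and (\ref{gap}) give $\Hloc^2=\cG^{N+2}=0$. The same induction then removes every $c_k$.
\end{proof}

The theorem is about operations on $\cF$ of the kind in Definition~\ref{ldo}. It does not exclude quantizations that use nonlocal propagators and lead outside the local functionals.

For $N=1$ we have $\nu=2$. Theorem~\ref{main1} then says that, for every nowhere vanishing $K$, a nonclassical infinitesimal deformation is unique up to a factor, bivectors and coboundaries. We do not decide its existence for general $K$. For constant $K$ it is provided by Wick's theorem, as follows. Put
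\[
G^{ab}_{ij}(z)=\pa_z^i(-\pa_z)^jK^{ba}(-\pa_z)\,z^{-1}
\]
and, summing over repeated indices, define
\begin{equation}\label{wickformula}
\Bigl\{\int f,\int g\Bigr\}_\hbar=\sum_{k\ge1}\frac{\hbar^{k-1}}{k!}\int\mathop{\mathrm{Res}}_{z=0}\ \prod_{s=1}^kG^{a_sb_s}_{i_sj_s}(z)\ e^{zD}\Bigl(\frac{\pa^kf}{\pa u^{a_1}_{i_1}\cdots\pa u^{a_k}_{i_k}}\Bigr)\frac{\pa^kg}{\pa u^{b_1}_{j_1}\cdots\pa u^{b_k}_{j_k}} .
\end{equation}
Each term is given by an LDO, and the first term is (\ref{bracket}).

On polynomial densities, (\ref{wickformula}) is the commutator of Fourier modes of normally ordered fields in the free field vertex algebra with $\lambda$-bracket $\hbar K^{ba}(\lambda)$, see \cite{Kac}. So on these densities it is well defined modulo total derivatives and is a Lie bracket. In each order, each identity involved implies that a certain LDO $E_a\circ A$ vanishes on polynomials. It then vanishes identically, and Lemma~\ref{rows}(i) shows that the identity holds on $\cF$. Thus (\ref{wickformula}) is a local deformation. Let $c$ be its coefficient of $\hbar$.

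\begin{theorem}\label{wick}
Let $N=1$, let $K\ne0$ have constant coefficients, and let $\cU$ be the whole jet space. Then $\Hloc^2=H_K^2\oplus\RR\,[c]$. For the canonical and the Gardner bracket, every local deformation is equivalent to (\ref{wickformula}), with $\hbar$ replaced by a series $\hbar(t)\in t\RR[[t]]$.
\end{theorem}

\begin{proof}
We show that $c$ is not a coboundary in $C/\Ccl$. Otherwise $c$ is the sum of a bivector and the coboundary of some $S\in B^1$. By Lemma~\ref{rows}(i), the corresponding densities differ by $D\circ A$ for an LDO $A$.

Take $f=\frac12\varphi(x)\sum_a(u^a)^2$ and $g=\frac12\psi(x)\sum_a(u^a)^2$, with $\varphi$ and $\psi$ compactly supported. Restrict the densities to $u=0$ and integrate over $x$. The term $D\circ A$ gives zero. So do the bivector and the terms $X_fS(g)$ and $X_gS(f)$, since $E(f)$ and $E(g)$ vanish at $u=0$.

Let $s$ be the order of $K$. The density of the bracket of $f$ and $g$ is a combination of the $\psi\varphi^{(k)}$ with $k\le s$. After integration by parts, the remaining term of $\delta S$ therefore gives
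\[
\int\psi\sum_{k\le s}\lambda_k(x)\varphi^{(k)}\,dx
\]
for some fixed functions $\lambda_k$. On the other hand, $c$ gives
\[
\frac12\int\psi\ \mathop{\mathrm{Res}}_{z=0}\sum_{a,b}G_{00}^{ab}(z)^2\,e^{zD}\varphi\ dx .
\]
The sum of squares has a pole of order exactly $2s+2$. So the operator applied to $\varphi$ has order $2s+1>s$, a contradiction.

By Theorem~\ref{main1}, $\Hloc^2=H^2(\Ccl)\oplus\RR[c]$. The complex $\Ccl$ is the direct sum of the multivectors and $Z$, so $H^2(\Ccl)=H_K^2$.

For the two named brackets $H_K^2=0$, by the proof of Corollary~\ref{examples}. Suppose that a local deformation agrees with $\{-,-\}_{\hbar(t)}$ modulo $t^k$. The difference of their coefficients of $t^k$ is a cocycle, hence equal to $\lambda c+\delta S$. Add $\lambda t^k$ to $\hbar(t)$ and transport the deformation by $\mathrm{id}+t^kS$. The two brackets now agree modulo $t^{k+1}$, and induction completes the proof.
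\end{proof}

Theorem~\ref{main2} also locates familiar graph classes in the cohomology of every nonzero bracket with constant coefficients. For $N$ even, the theta graph gives a nonzero class in $\Hloc^{2N+2}$, which takes the place of Vey's cocycle. For $N$ odd, Willwacher's theorem \cite{Wil} identifies the dual of $H_{b+1}(\GC_b)$ with the weight $b$ part of the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$. This part is therefore a direct summand of $\Hloc^{(N+1)b+1}$, already for the Gardner bracket of a single field.

\end{document}
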